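\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=60pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\sgn}{\operatorname{sgn}}

\title[An elementary proof of the shape theorem]{An elementary proof of the shape theorem for the random walk excited to the center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The random walk excited to the center on $\Z^d$, $d\geq2$, is pushed toward the origin when it leaves a vertex for the first time, and is a simple random walk otherwise. Nguyen proved that its range, on the scale $n^{1/(d+1)}$, converges in probability to an $\ell^1$ ball. We give a short proof of this theorem, with almost sure convergence. We fit the largest possible cone under the local times and test the difference against one explicit subharmonic function, first where the difference is small and then where it is largest. No Green function is used. The estimates come from Taylor's formula, summation by parts, and Markov's inequality for an exponential supermartingale.
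\end{abstract}
\maketitle

\section{Introduction}

\subsection{Description of the model}
This note concerns a walk on $\Z^d$, $d\geq2$, that finds a cookie at every vertex except the origin. It eats the cookie on its first visit, and the step that follows is biased toward the origin. All other steps are unbiased.

To be precise, fix $\theta\in(0,1]$ and let $\kappa(x)$ count the nonzero coordinates of $x\in\Z^d$. Let $P(x,y):=\frac1{2d}\1_{\{x\sim y\}}$ be the kernel of simple random walk. Put $K(0,\cdot):=P(0,\cdot)$ and
\begin{align*}
 K(x,y):=(1-\theta)P(x,y)+\frac{\theta}{\kappa(x)}\1_{\{x\sim y,\ \norm y_1=\norm x_1-1\}}\quad\text{for }x\neq0.
\end{align*}
The \emph{random walk excited to the center} $(X_n)_{n\geq0}$ starts at $X_0=0$. Its local times are
\begin{align*}
 \ell_n(x):=\sum_{j=0}^{n-1}\1_{\{X_j=x\}}.
\end{align*}
Given $\F_n:=\sigma(X_0,\ldots,X_n)$, the position $X_{n+1}$ has law $K(X_n,\cdot)$ if $\ell_n(X_n)=0$, and law $P(X_n,\cdot)$ otherwise.

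Excited random walks, with a bias in a fixed direction, go back to Benjamini and Wilson \cite{BW}; the subject is surveyed in \cite{KZ}. The version with a bias toward the origin is due to Kozma, who asked for its limit shape \cite[Problem session]{CZ}. It also motivated the growth models of Dembo, Groisman, Huang and Sidoravicius \cite{DGHS}.

\subsection{Main result}
Write $\Rcal_n:=\{X_0,\ldots,X_n\}$ for the range, and set
\begin{align*}
 B_a:=\{x\in\Z^d:\norm x_1<a\},\qquad
 \overline{\mathcal B}_1:=\{w\in\R^d:\norm w_1\leq1\},\qquad
 \alpha_t:=\frac12\Big((d+1)!\,\frac t\theta\Big)^{1/(d+1)}.
\end{align*}
Let $\operatorname{dist}$ be the Hausdorff distance associated with the Euclidean norm $|\cdot|$.

\begin{theorem}[Shape theorem]\label{thm:shape}
Let $d\geq2$ and $\theta\in(0,1]$. Almost surely, for every $\varepsilon\in(0,1)$,
\begin{align}\label{eq:inclusion}
 B_{(1-\varepsilon)\alpha_n}\subset\Rcal_n\subset B_{(1+\varepsilon)\alpha_n}\quad\text{for all large }n.
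\end{align}
Consequently, for every $t>0$,
\begin{align}\label{eq:shape}
 \lim_{R\to\infty}\operatorname{dist}\big(R^{-1}\Rcal_{\lfloor tR^{d+1}\rfloor},\alpha_t\overline{\mathcal B}_1\big)=0\quad\text{almost surely.}
\end{align}
\end{theorem}

Nguyen \cite[Theorem~1.1]{N} proved \eqref{eq:shape} in probability. His argument passes through subsequential scaling limits, a partial differential equation in a Sobolev space, and an anisotropic isoperimetric inequality. Singh \cite{S} found a much shorter proof of an almost sure shape theorem for the walk whose bias is exactly radial, where the limit is a Euclidean ball. Bou-Rabee, Nguyen, Peres and Singh \cite[Theorem~2.1]{BNPS} treat drifts opposite to a subgradient of any norm. For the $\ell^1$ norm and $\theta<1$, their kernel agrees with $K$ off the coordinate hyperplanes. Our contribution is therefore the proof rather than the statement. We do not attempt the fluctuation bounds of \cite{BNPS}.

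The proofs in \cite{S} and \cite{BNPS} are the closest to ours. Both express the local time as a potential generated by the range, using the asymptotic expansion of the lattice Green function. They control the error by a concentration inequality, for which the local times must first be bounded by a stopping argument. They then compute the potential of a ball by comparing a singular lattice sum with an integral, bound the volume of the range outside its largest inscribed ball, and convert this volume bound into a bound on the potential. None of these steps is needed here. Their place is taken by a maximum principle argument, Proposition~\ref{prop:cone}, which works directly on the local times and is the same in every dimension.

\subsection{Strategy of the proof}
We stop the walk when it leaves a large ball $B_r$.
\begin{itemize}[leftmargin=12pt]
\item Section~\ref{sec:prelim} contains three tools. The first is the only probabilistic estimate of the paper (Lemma~\ref{lem:exp}); it shows that the local times nearly satisfy a linear equation. The second says that cones nearly satisfy the same equation (Lemma~\ref{lem:sbp}). The third is a test function $g$, essentially $|x|^{2-d-1/4}$, whose Laplacian is strictly positive away from its pole (Lemma~\ref{lem:g}).

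\item In Section~\ref{sec:local}, we subtract from the local times the largest cone that lies below them. This leaves a function $v\geq0$. Placing the pole of $g$ where the cone touches the local times, we find that $v$ is small on average. Placing it at a maximum of $v$, we find that $v$ is small everywhere (Proposition~\ref{prop:cone}).

\item In Section~\ref{sec:proof}, we apply Lemma~\ref{lem:exp} once more to show that the walk cannot cross a wide shell of small local times. The cone therefore has radius close to $r$ (Proposition~\ref{prop:radius}). Its total mass gives the exit time, and the theorem follows.
\end{itemize}

Several ideas are borrowed. The key observation that cookies farther from the origin than $z$ do not push the walk away from $z$ comes from \cite[Proposition~3.2]{S} and, for general norms, from \cite{BNPS}. Those papers use it at the nearest unvisited vertex. The use of exit times and the whole of Section~\ref{sec:proof} follow Steps~4 and~5 of \cite{S}, with Singh's radial exponential replaced by a product of hyperbolic cosines; a sum of hyperbolic cosines appears in \cite[Proposition~2.6]{N}. Lemma~\ref{lem:sbp} is a variant of the summation by parts in \cite[Lemma~2.9]{N}, and the supermartingale in Lemma~\ref{lem:exp} is the usual one behind Bernstein-type inequalities such as \cite{F}. Finally, a strictly subharmonic barrier near a touching point is the device of Hopf's maximum principle \cite{H}. Applying one estimate both to a function and to its distance from its maximum is familiar from proofs of Harnack's inequality \cite[Chapter~4]{CC}. No result of these works is assumed below.

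\section{Preliminary results}\label{sec:prelim}

The constants $c,C>0$ depend only on $d$ and $\theta$, and their values may vary. The same dependence is understood for $O(\cdot)$, $o(\cdot)$ and the phrase ``for large $r$''. Sums with no stated range are over $\Z^d$. For $f:\Z^d\to\R$, put
\begin{align*}
 \Delta f:=Pf-f,\qquad Wf:=Kf-Pf,\qquad Df(x):=\max_{y\sim x}|f(y)-f(x)|.
\end{align*}
Thus $Wf(x)$ is the effect of the cookie at $x$ on the mean increment of $f$. We have $|Wf|\leq2Df$ and $Wf(0)=0$. With $e_1,\ldots,e_d$ the standard basis,
\begin{align}\label{eq:W}
 Wf(x)=\frac\theta{\kappa(x)}\sum_{i:x_i\neq0}\big(f(x-\sgn(x_i)e_i)-f(x)\big)-\theta\Delta f(x)\quad\text{for }x\neq0.
\end{align}

\subsection{An exponential inequality}
For an integer $r\geq1$, define
\begin{align*}
 \tau=\tau_r:=\inf\{n:\norm{X_n}_1=r\},\qquad \ell:=\ell_\tau,\qquad A:=\{x:\ell(x)>0\}\subset B_r.
\end{align*}
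Almost surely $\tau<\infty$. Indeed, by the conditional Borel--Cantelli lemma, if a vertex is visited infinitely often then so are its neighbors, so the walk cannot stay in a finite set.

\begin{lemma}\label{lem:exp}
Let $s>0$, and let $f$ be a deterministic function with $Df\leq1$ on $B_r$. With probability at least $1-e^{-s}$,
\begin{align}\label{eq:exp}
 f(X_\tau)-f(0)\leq s+\sum_{x\in A}\Big[\ell(x)\big(\Delta f(x)+Df(x)^2\big)+Wf(x)\Big].
\end{align}
\end{lemma}

\begin{proof}
The sum in \eqref{eq:exp} equals $\sum_{j<\tau}a_j$, where
\begin{align*}
 a_j:=\Delta f(X_j)+Df(X_j)^2+\1_{\{\ell_j(X_j)=0\}}Wf(X_j).
\end{align*}
Since $e^\xi\leq1+\xi+\xi^2$ for $|\xi|\leq1$, on $\{j<\tau\}$ we have
\begin{align*}
 \E\big[e^{f(X_{j+1})-f(X_j)}\mid\F_j\big]\leq1+a_j\leq e^{a_j}.
\end{align*}
Hence $Z_n:=\exp\big(f(X_n)-f(0)-\sum_{j<n}a_j\big)$, stopped at $\tau$, is a positive supermartingale. Fatou's lemma gives $\E Z_\tau\leq1$, and Markov's inequality gives $\P(Z_\tau>e^s)\leq e^{-s}$.
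\end{proof}

\subsection{Summation by parts for cones}
For an integer $b\geq0$, define the cone
\begin{align*}
 u_b(x):=2\theta\big(b-\tfrac12-\norm x_1\big)_+,
\end{align*}
which is positive exactly on $B_b$. Let $H:=\{x:\kappa(x)<d\}$ be the union of the coordinate hyperplanes.

\begin{lemma}\label{lem:sbp}
For every integer $b\geq0$ and every $f:\Z^d\to\R$,
\begin{align*}
 \Big|\sum_xu_b(x)\Delta f(x)+\sum_{x\in B_b}Wf(x)\Big|\leq3\sum_{x\in H}Df(x).
\end{align*}
\end{lemma}

\begin{proof}
For neighbors $x\sim y$, we have $u_b(x)-u_b(y)=\theta\big(\1_{B_b}(x)+\1_{B_b}(y)\big)\big(\norm y_1-\norm x_1\big)$. Grouping terms first by unoriented edges and then by vertices, we get
\begin{align*}
 \sum_xu_b(x)\Delta f(x)&=\frac1{2d}\sum_{\{x,y\}:x\sim y}\big(u_b(x)-u_b(y)\big)\big(f(y)-f(x)\big)\\
 &=-\sum_{x\in B_b}\Big[\frac\theta{2d}\sum_{y:y\sim x}\big(\norm x_1-\norm y_1\big)\big(f(y)-f(x)\big)\Big].
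\end{align*}
If $x\notin H$, then $K(x,y)-P(x,y)=\frac\theta{2d}(\norm x_1-\norm y_1)$ for $y\sim x$, so the bracket equals $Wf(x)$. If $x\in H$, the bracket differs from $Wf(x)$ by at most $3Df(x)$.
\end{proof}

\subsection{A subharmonic test function}

\begin{lemma}\label{lem:g}
There is a bounded function $g:\Z^d\to\R$, depending only on $d$, whose translates $g_z:=g(\cdot-z)$ satisfy the following for all $x,z\in\Z^d$.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=2pt]
\item $Dg_z(x)\leq C(1+|x-z|)^{3/4-d}$.
\item $\Delta g_z(x)\geq c|x-z|^{-d-1/4}$ if $x\neq z$, and $\sum_y\Delta g_z(y)=0$.
\item $Wg_z(x)\geq-C(1+|x-z|)^{-d-1/4}$ if $\norm x_1\geq\norm z_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta:=d-7/4>0$, and put $p(x):=|x|^{-\beta}$ for $x\neq0$ and $p(0):=0$. The Euclidean Laplacian of $|x|^{-\beta}$ is $\beta(\beta+2-d)|x|^{-\beta-2}$, so Taylor's formula gives
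\begin{align*}
 \Delta p(x)=\Big(\frac\beta{8d}+o(1)\Big)|x|^{-d-1/4}\quad\text{as }|x|\to\infty.
\end{align*}
Thus $\Delta p>0$ outside a finite set. To correct $p$ on this set, let $q(x):=(4d)^{-\norm x_1}$. Every $x\neq0$ has a neighbor at which $q$ equals $4d\,q(x)$, so $\Delta q(x)\geq q(x)>0$. For a large enough constant $C_0$, the function $g:=p+C_0q$ therefore satisfies the inequality in (b).

Since $q$ decays exponentially, Taylor's formula also gives, for $x\neq0$ and $e\sim0$,
\begin{align}\label{eq:taylor}
 g(x+e)-g(x)=|x|^{-d-1/4}\big(-\beta\,x\cdot e+O(1)\big),\qquad \Delta g(x)=O\big(|x|^{-d-1/4}\big).
\end{align}
This proves (a). The sum of $\Delta g$ over $B_m$ telescopes to $O(m^{d-1})$ differences across boundary edges, each of size $O(m^{3/4-d})$. Letting $m\to\infty$ completes the proof of (b).

For $x\notin\{0,z\}$, formulas \eqref{eq:W} and \eqref{eq:taylor} give
\begin{align*}
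 Wg_z(x)=|x-z|^{-d-1/4}\Big(\frac{\beta\theta}{\kappa(x)}\sum_{i:x_i\neq0}\sgn(x_i)(x_i-z_i)+O(1)\Big).
\end{align*}
The sum over $i$ is at least $\norm x_1-\norm z_1$, which proves (c) for these $x$. The remaining cases hold because $Wg_z(0)=0$ and $|Wg_z(z)|\leq C$.
\end{proof}

\section{Local times at the exit time}\label{sec:local}

From now on, $r$ is a large integer and
\begin{align*}
 s:=(\log r)^2.
\end{align*}
Every fixed power of $s$ is then $o(r^{1/4})$, while $e^{-s}$ decays faster than every power of $r$.

\subsection{The largest cone below the local times}
Let $b$ be the largest integer such that $u_b\leq\ell$ on $\Z^d$. It exists and satisfies $0\leq b\leq r$, because $u_0=0$ and because $u_b\leq\ell$ forces
\begin{align}\label{eq:filled}
 B_b\subset A\subset B_r.
\end{align}
Define
\begin{align*}
 v:=\ell-u_b,\qquad M:=\max_xv(x),\qquad N:=s\,r^{-1/2}(M+r).
\end{align*}
The function $v$ is nonnegative and vanishes outside $B_r$. Also $\ell\leq M+2r$ and $N\geq1$. We shall need no a priori bound on $M$, only that it is finite.

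\begin{lemma}\label{lem:balance}
With probability at least $1-Cr^de^{-s}$, every $z$ with $\norm z_1\leq r$ satisfies
\begin{align}\label{eq:balance}
 \Big|\sum_xv(x)\Delta g_z(x)+\sum_{x\in A\setminus B_b}Wg_z(x)\Big|\leq CN.
\end{align}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:g}(a), uniformly in $z$,
\begin{align*}
 \sum_xDg_z(x)^2\leq C\qquad\text{and}\qquad\sum_{x\in H}Dg_z(x)\leq C,
\end{align*}
since $2d-3/2>d$ and $d-3/4>d-1$. Apply Lemma~\ref{lem:exp} to the $O(r^d)$ functions $\pm r^{-1/2}g_z$ with $\norm z_1\leq r$, and multiply \eqref{eq:exp} by $r^{1/2}$. Since $g$ is bounded, we find that with the stated probability, for all these $z$,
\begin{align*}
 \Big|\sum_x\ell(x)\Delta g_z(x)+\sum_{x\in A}Wg_z(x)\Big|\leq C+s\,r^{1/2}+Cr^{-1/2}(M+2r)\leq CN.
\end{align*}
By Lemma~\ref{lem:sbp}, the same expression with $u_b$ and $B_b$ in place of $\ell$ and $A$ is at most $C$. Subtracting, and using $B_b\subset A$, we obtain \eqref{eq:balance}.
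\end{proof}

\subsection{Uniform approximation by the cone}

\begin{proposition}\label{prop:cone}
For large $r$, with probability at least $1-Cr^de^{-s}$, we have $M\leq Cr/s^4$.
\end{proposition}

\begin{proof}
We work on the event of Lemma~\ref{lem:balance} and use \eqref{eq:balance} at two vertices.

\emph{The touching point.} By the maximality of $b$, there is a vertex $z$ with $\ell(z)<u_{b+1}(z)$. It satisfies $\norm z_1\leq b$ and $v(z)\leq2$. Every $x\in A\setminus B_b$ has $\norm x_1\geq\norm z_1$, so summing Lemma~\ref{lem:g}(c) gives $\sum_{x\in A\setminus B_b}Wg_z(x)\geq-C$. Also $|v(z)\Delta g_z(z)|\leq C$. Hence \eqref{eq:balance} yields
\begin{align*}
 \sum_{x\neq z}v(x)\Delta g_z(x)\leq CN.
\end{align*}
By Lemma~\ref{lem:g}(b), we have $\Delta g_z\geq cr^{-d-1/4}$ on $B_r\setminus\{z\}$. Since $v\geq0$, it follows that
\begin{align}\label{eq:mass}
 \sum_xv(x)\leq Cr^{d+1/4}N.
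\end{align}

\emph{The maximum.} Choose $y\in B_r$ with $v(y)=M$. Lemma~\ref{lem:g}(a) gives $\sum_{x\in B_r}|Wg_y(x)|\leq Cr^{3/4}$. Since $\Delta g_y$ has sum zero, \eqref{eq:balance} yields
\begin{align*}
 \sum_x\big(M-v(x)\big)\Delta g_y(x)=-\sum_xv(x)\Delta g_y(x)\leq C(N+r^{3/4}).
\end{align*}
On the left, the term $x=y$ vanishes and all other terms are nonnegative. We keep those with $|x-y|\leq h$, where $h:=r/s^{16}\in[1,r]$. By Lemma~\ref{lem:g}(b),
\begin{align*}
 ch^dM-\sum_xv(x)\leq\sum_{x:|x-y|\leq h}\big(M-v(x)\big)\leq Ch^{d+1/4}(N+r^{3/4}).
\end{align*}
Inserting \eqref{eq:mass} and dividing by $ch^d$, we get
\begin{align*}
 M\leq C(r/h)^dr^{1/4}N+Ch^{1/4}r^{3/4}=Cs^{16d+1}r^{-1/4}(M+r)+Cr/s^4.
\end{align*}
For large $r$, the coefficient of $M+r$ is at most $s^{-4}\leq1/2$, and the proposition follows.
\end{proof}

\section{Proof of the shape theorem}\label{sec:proof}

\subsection{The radius of the cone}

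\begin{proposition}\label{prop:radius}
For large $r$, with probability at least $1-Cr^de^{-s}$,
\begin{align}\label{eq:exit}
 B_{r-r/s}\subset A\qquad\text{and}\qquad\max_x\big|\ell(x)-2\theta(r-\norm x_1)_+\big|\leq Cr/s.
\end{align}
\end{proposition}

\begin{proof}
Put $\lambda:=s^2/r$ and $f(x):=2s\,e^{-\lambda r}\prod_{i=1}^d\big(2\cosh(\lambda x_i)\big)$. Then
\begin{align}\label{eq:fsize}
 2s\,e^{-\lambda(r-\norm x_1)}\leq f(x)\leq2^{d+1}s\,e^{-\lambda(r-\norm x_1)}.
\end{align}
Moreover, $\Delta f=(\cosh\lambda-1)f\geq0$ and $Df\leq(e^\lambda-1)f$. Since $f\leq Cs$ on $B_r$, for large $r$ we have
\begin{align}\label{eq:fdrift}
 Df\leq1\qquad\text{and}\qquad\Delta f+(Df)^2\leq Cs\lambda^2f\qquad\text{on }B_r.
\end{align}
Each step toward the origin decreases $f$, so $Wf\leq0$ everywhere by \eqref{eq:W}. If $\norm x_1\geq r/2$, some coordinate satisfies $\lambda(|x_i|-1)\geq1$. The inward step in this coordinate multiplies $f$ by at most $e^{-\lambda/2}$, because $(\log\cosh)'=\tanh\geq1/2$ on $[1,\infty)$. Therefore
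\begin{align}\label{eq:fcookie}
 Wf(x)\leq-c\lambda f(x)\qquad\text{if }\norm x_1\geq r/2.
\end{align}

With the stated probability, $M\leq Cr/s^4$ and \eqref{eq:exp} holds for this $f$. Suppose that, on this event, $b\leq r-r/s$. We split the sum in \eqref{eq:exp} in two.

If $x\in A$ and $\norm x_1\geq r-r/s$, then $\ell(x)=v(x)\leq M$. By \eqref{eq:fdrift} and \eqref{eq:fcookie}, the term indexed by $x$ is at most
\begin{align*}
 (CMs\lambda-c)\lambda f(x)\leq(C/s-c)\lambda f(x)\leq0.
\end{align*}
If $\norm x_1<r-r/s$, then $f(x)\leq Cse^{-s}$ by \eqref{eq:fsize}, while $\ell(x)\leq Cr$ and $Wf(x)\leq0$. There are $O(r^d)$ such vertices, so their terms add up to at most $Cr^{d+1}s^2\lambda^2e^{-s}=o(1)$.

By \eqref{eq:fsize}, we also have $f(0)=o(1)$ and $f(X_\tau)\geq2s$. Thus \eqref{eq:exp} gives $2s\leq s+o(1)$, which is false for large $r$. Hence $r-r/s<b\leq r$. Now \eqref{eq:exit} follows from \eqref{eq:filled} and $0\leq\ell-u_b\leq M$.
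\end{proof}

\subsection{Deterministic times}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
The series $\sum_rr^de^{-(\log r)^2}$ converges. By the Borel--Cantelli lemma, almost surely \eqref{eq:exit} holds for all but finitely many $r$. Since $\tau_r=\sum_{x\in B_r}\ell(x)$ and $a\overline{\mathcal B}_1$ has volume $(2a)^d/d!$, we obtain
\begin{align*}
 \lim_{r\to\infty}\frac{\tau_r}{r^{d+1}}=2\theta\int_{\R^d}(1-\norm w_1)_+\,\mathrm dw=2\theta\int_0^1\frac{(2a)^d}{d!}\,\mathrm da=\frac{2^{d+1}\theta}{(d+1)!}.
\end{align*}
Equivalently, $\alpha_{\tau_r}/r\to1$. Given $n\geq1$, choose $r=r(n)$ with $\tau_r\leq n<\tau_{r+1}$. Then $r\to\infty$ and $\alpha_n/r\to1$ as $n\to\infty$. For large $n$, the inclusion in \eqref{eq:exit} gives
\begin{align*}
 B_{r-r/(\log r)^2}\subset\Rcal_n\subset B_{r+1},
\end{align*}
which proves \eqref{eq:inclusion}.

Finally, take $n=\lfloor tR^{d+1}\rfloor$, so that $\alpha_n/R\to\alpha_t$. The sets $R^{-1}B_{(1\pm\varepsilon)\alpha_n}$ converge in Hausdorff distance to $(1\pm\varepsilon)\alpha_t\overline{\mathcal B}_1$. By \eqref{eq:inclusion}, the upper limit of the distance in \eqref{eq:shape} is at most $\varepsilon\alpha_t$. Letting $\varepsilon\downarrow0$ proves \eqref{eq:shape}.
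\end{proof}

\begin{thebibliography}{99}

\bibitem{BW}
I. Benjamini and D.~B. Wilson, Excited random walk, Electron. Comm. Probab. {\bf 8} (2003), 86--92.

\bibitem{BNPS}
A. Bou-Rabee, T.-M. Nguyen, Y. Peres and A. Singh, Limit shapes for centrally excited walks, arXiv:2610.10162, 2026.

\bibitem{CC}
L.~A. Caffarelli and X. Cabr\'e, {\it Fully nonlinear elliptic equations}, Amer. Math. Soc. Colloq. Publ., 43, Amer. Math. Soc., Providence, RI, 1995.

\bibitem{CZ}
F. Comets and M. Zerner, Non-classical interacting random walks, Oberwolfach Rep. {\bf 4} (2007), no.~2, 1521--1574.

\bibitem{DGHS}
A. Dembo, P. Groisman, R. Huang and V. Sidoravicius, Averaging principle and shape theorem for a growth model with memory, Comm. Pure Appl. Math. {\bf 74} (2021), no.~7, 1453--1492.

\bibitem{F}
D.~A. Freedman, On tail probabilities for martingales, Ann. Probab. {\bf 3} (1975), 100--118.

\bibitem{H}
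E. Hopf, Elementare Bemerkungen \"uber die L\"osungen partieller Differentialgleichungen zweiter Ordnung vom elliptischen Typus, Sitzungsber. Preuss. Akad. Wiss. (1927), 147--152.

\bibitem{KZ}
E. Kosygina and M.~P.~W. Zerner, Excited random walks: results, methods, open problems, Bull. Inst. Math. Acad. Sin. (N.S.) {\bf 8} (2013), no.~1, 105--157.

\bibitem{N}
T.-M. Nguyen, Shape theorem for excited random walks on the integer lattice, arXiv:2610.07724, 2026.

\bibitem{S}
A. Singh, A shape theorem for a radially excited random walk in dimensions $d\geq2$, arXiv:2610.12138, 2026.

\end{thebibliography}
\end{document}
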